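\documentclass[11pt,fleqn]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\arena}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\aut}{\mathfrak{A}}
\newcommand{\cnt}{\mathfrak{C}}
\DeclareMathOperator{\infi}{Inf}
\DeclareMathOperator{\occ}{Occ}
\DeclareMathOperator{\attr}{Attr}
\DeclareMathOperator{\update}{Upd}
\DeclareMathOperator{\nxt}{Nxt}
\DeclareMathOperator{\init}{Init}
\DeclareMathOperator{\mem}{mem}

\title{The Price of Safety:\\ Optimal Translations of Muller Games into Safety Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

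\begin{document}
\maketitle

\begin{abstract}
Neider, Rabinovich, and Zimmermann translate a Muller game with $n$ vertices
into a safety game with $(n!)^3$ vertices that yields the winning regions and
the memory of a winning strategy. We determine the optimal size of such a
translation up to a factor $O(n^3)$. It is an explicit multinomial coefficient
of order $n!/((1+o(1))\ln n)^n$. Up to a factor $O(n^2)$, this number is also
the worst-case memory requirement of Muller games with $n$ vertices. Moreover,
we give a direct translation with $(n+1)!$ vertices, based on an automaton that
does not depend on the arena, and show that such automata need
$\Omega(n!/1.82^n)$ states.
\end{abstract}

\section{Introduction}
\label{sec_intro}

The winner of a play in a Muller game is an arbitrary function of the set of
vertices that occur infinitely often. In a safety game, by contrast, Player~$0$
only has to avoid some vertices. Safety games are solved in linear time and need
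no memory, and a referee can tell after finitely many steps that Player~$0$ has
lost. It is therefore useful to express a Muller game as a safety game. We ask
how large this safety game has to be.

That such a translation exists was shown by Neider, Rabinovich, and
Zimmermann~\cite{NRZ12}, following a construction for parity games by Bernet,
Janin, and Walukiewicz~\cite{BJW02}. They track McNaughton's scores~\cite{M00}
and use the theorem of Fearnley and Zimmermann~\cite{FZ12} that the winner can
keep her opponent's scores below three. Their safety game determines the winning
regions of the Muller game, and its winning region provides the memory states of
a winning strategy for Player~$0$. We call a game with these two properties a
\emph{safety translation}. For $n$ vertices, they count about $2^n(n!)^2$
positions and state the bound $(n!)^3$. In comparison, the parity game obtained
from latest appearance records (LAR)~\cite{GH82} has $n\cdot n!$ vertices.

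Since then, the quasi-polynomial algorithms for parity games~\cite{CJKLS17} have
been explained in terms of safety automata and universal trees~\cite{CDFJLP19}.
Universal trees were carried over to Rabin games by Majumdar, Sa\u{g}lam, and
Thejaswini~\cite{MST24} and to Emerson-Lei games by Hausmann, Jurdzi\'nski, and
Piterman~\cite{HJP26}. Applied to a Muller game with $n$ vertices, the rankings
of the latter work yield the winning regions and a winning strategy at cost
$n!\cdot n^{O(\log n)}$. Liang, Khoussainov, and Xiao~\cite{LKX24} compute the
winning regions alone in time $2^n n^{O(1)}$.

A safety translation cannot be that small, since it has to accommodate the
memory of a winning strategy. Dziembowski, Jurdzi\'nski, and
Walukiewicz~\cite{DJW97} gave games with $n$ vertices that require about
$(n/2)!$ memory states. They also determined the memory requirement of every
Muller condition from its Zielonka tree. However, that result concerns colored
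arenas of unrestricted size, and it provides only an upper bound when the number
of vertices is fixed.

Our first contribution is a direct translation with $(n+1)!$ vertices
(Theorem~\ref{thm_counter}). Thus, the safety game is essentially no larger than
the LAR parity game, and the quasi-polynomial factor caused by universal trees
is not needed. We replace the scores by a counter that waits for the elements of
a set $X$ one after the other, and then for the first one again. If it gets this
far, then the play has traversed a closed walk through all of $X$. Player~$0$
can prevent this for her opponent's sets by temporarily giving up some of her
edges.

Our second contribution is the optimal bound (Theorem~\ref{thm_optimal}). Let
\[
\beta(n)=\max\left\{\frac{(n-k)!}{j_1!\cdots j_k!}\;\middle|\;
1\le k\le n,\ j_1+\cdots+j_k=n-k\right\}=\frac{n!}{((1+o(1))\ln n)^n}.
\]
Every Muller game with $n$ vertices has a safety translation with
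$O(n^3\beta(n))$ vertices and a winning strategy with $O(n^2\beta(n))$ memory
states, and for some games both numbers are at least $\beta(n)$. The worst case
of the Zielonka tree bound exceeds $\beta(n)$ by a factor of at least
$e^{(1-o(1))n/\ln n}$, so the upper bound has to exploit the arena. It does so
by distinguishing the vertices that Player~$0$ can move to from those she
cannot.

The optimal translation is built from the solutions of subgames. It settles the
size of safety translations and of strategies, but it is not a new way to find
the winner. Our third result shows that some dependence on the arena is
unavoidable (Theorem~\ref{thm_independent}). An automaton that depends only on
the winning condition, as the scores and our counter do, needs
$\Omega(n!/1.82^n)$ states in the worst case, which is far more than $\beta(n)$.

\section{Definitions}
\label{sec_defs}

For a finite or infinite word $w$, let $\occ(w)$ be the set of its letters and
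$\infi(w)$ the set of letters occurring infinitely often.

An arena $\arena=(V,V_0,V_1,E)$ is a finite directed graph in which every vertex
has a successor, together with a partition of $V$ into the vertices $V_0$ of
Player~$0$ (she) and $V_1$ of Player~$1$ (he). An edge belongs to the owner of
its source. A play is an infinite path, and a loop is the vertex set of a closed
walk of positive length. In a Muller game $\game=(\arena,\F_0,\F_1)$, the
families $\F_0$ and $\F_1$ partition $2^V$, and Player~$i$ wins the plays $\rho$
with $\infi(\rho)\in\F_i$.\footnote{Since $\infi(\rho)$ is always a loop, only
the loops are partitioned in~\cite{NRZ12}. The other sets may be assigned
arbitrarily.} In a safety game, Player~$0$ wins the plays that avoid a given set
of unsafe vertices.

Strategies and the winning regions $W_0(\game)$ and $W_1(\game)$ are defined as
usual. Games on finite arenas with $\omega$-regular winning conditions are
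determined~\cite{BL69}, and in a safety game Player~$0$ has one positional
strategy that wins from her whole winning region. A finite-state strategy for
Player~$0$ is given by a finite set $M$ of memory states and functions
$\init\colon V\to M$, $\update\colon M\times V\to M$, and
$\nxt\colon V_0\times M\to V$. The memory is set to $\init(v)$ at the first
vertex $v$ and is updated with each further vertex. At $v\in V_0$, she moves to
the successor $\nxt(v,m)$, where $m$ is the state after reading $v$.

A (possibly empty) set $X\subseteq V$ is a subarena if each of its vertices has
a successor in $X$. We write $\arena[X]$ and $\game[X]$ for the induced arena
and game, and call $X$ \emph{won} if Player~$0$ wins $\game[X]$ from all its
vertices. A subarena $Y\subseteq X$ is a trap for Player~$i$ in $X$ if no edge
of Player~$i$ leads from $Y$ to $X\setminus Y$. The attractor $\attr^X(T)$
consists of the vertices from which Player~$0$ can force a visit to
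$T\subseteq X$ in $\arena[X]$. She can do so with a positional strategy. We use
three standard facts~\cite{Z98}. The set $X\setminus\attr^X(T)$ is a trap for
Player~$0$ in $X$. A trap for Player~$0$ in a won subarena is won. Finally,
$W_0(\game)$ is won and is a trap for Player~$1$ in $V$.

The next definition collects the properties asserted in Theorem~1
of~\cite{NRZ12}.

\begin{definition}
\label{def_translation}
A \emph{safety translation} of a Muller game $\game$ with vertex set $V$ is a
safety game $\game_S$ with vertex set $V^S$ and a mapping $f\colon V\to V^S$
such that:
\begin{enumerate}
\item For all $v\in V$ and $i\in\{0,1\}$: $v\in W_i(\game)$ if and only if
$f(v)\in W_i(\game_S)$.
\item If $W_0(\game)\neq\emptyset$, then Player~$0$ has a finite-state winning
strategy from $W_0(\game)$ with memory $M\subseteq W_0(\game_S)$.
\end{enumerate}
\end{definition}

A safety automaton $\aut=(Q,V,q_0,\delta)$ is a deterministic finite automaton
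with a partial transition function. It accepts a finite or infinite word if its
run on the word is defined. We say that $\aut$ \emph{separates} $\game$ if every
accepted play is winning for Player~$0$, and if from every $v\in W_0(\game)$ she
has a strategy all of whose plays are accepted. This is the notion of safety
reducibility from~\cite{NRZ12}.

The safety game $\arena\times\aut$ has one unsafe vertex $\bot$, whose only edge
is a self-loop. Its other vertices are the pairs $(v,q)$ such that some
$v$-transition leads to $q$. Such a pair belongs to the owner of $v$, and for
every $(v,v')\in E$ it has an edge to $(v',\delta(q,v'))$. We let
$f(v)=(v,\delta(q_0,v))$. In both cases, a pair with an undefined component
stands for $\bot$.

\begin{lemma}[cf.~Theorem~3 of~\cite{NRZ12}]
\label{lem_product}
If $\aut$ separates $\game$, then $\arena\times\aut$ is a safety translation
of~$\game$.
\end{lemma}

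\begin{proof}
The safe plays from $f(v)$ correspond to the accepted plays from $v$. Hence,
Player~$0$ wins from $f(v)$ if and only if she can enforce acceptance from $v$,
that is, if and only if $v\in W_0(\game)$. Determinacy gives the claim for
Player~$1$. To win $\game$, she stores the current vertex of $\arena\times\aut$
and follows a positional winning strategy there. Only vertices of her winning
region are ever stored, and all other updates can be defined arbitrarily.
\end{proof}

\section{Counters for Muller Games}
\label{sec_counter}

We now define the automaton that takes the place of the scores. Fix a linear
order on $V$ and a partition $(\F_0,\F_1)$ of $2^V$. For every $X\subseteq V$,
we define a counter $\cnt_X$ over the alphabet $X$ with $|X|$ digits. The
leading digit names a vertex $x$ that the counter is waiting for. Until $x$
occurs, the remaining digits run the counter for $X\setminus\{x\}$.

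\begin{definition}
\label{def_counter}
Let $Q_m$ be the set of sequences $c_m\cdots c_1$ with $0\le c_i\le i$ for all
$i$. For $|X|=m$, the safety automaton $\cnt_X$ has state set $Q_m$ and initial
state $0^m$. If $m=0$, it has no transitions. Otherwise, let
$X=\{x_0<\cdots<x_{m-1}\}$ and $x_m=x_0$. For $0\le c\le m$, $q\in Q_{m-1}$, and
$v\in X$, define
\[
\delta_X(c\,q,v)=
\begin{cases}
c\ \delta_{X\setminus\{x_c\}}(q,v) & \text{if $v\neq x_c$,}\\
(c+1)\,0^{m-1} & \text{if $v=x_c$ and $c<m$,}\\
1\,0^{m-1} & \text{if $v=x_c$, $c=m$, and $X\in\F_0$,}\\
\text{undefined} & \text{if $v=x_c$, $c=m$, and $X\in\F_1$.}
\end{cases}
\]
In the first case, the result is undefined if
$\delta_{X\setminus\{x_c\}}(q,v)$ is.
\end{definition}

Nested round-robin counters are familiar from the strategies of McNaughton and
Zielonka~\cite{M93,Z98} and from the parity automata built on Zielonka
trees~\cite{CCFL24}. What is particular here is that a round returns to $x_0$,
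and that a single round for a set in $\F_1$ leads to rejection.

\begin{example}
Consider the running example of~\cite{NRZ12}. Its vertices are $a<b<c$, and only
$b$ belongs to Player~$0$. There are edges in both directions between $b$ and
the other two vertices, and self-loops at $a$ and $c$. Let
$\F_1=\{\{a,b\},\{b,c\}\}$. On $abab$, the counter $\cnt_V$ passes through the
states $100$, $200$, $210$, and $220$. Now another $a$ would complete a round
for $\{a,b\}$, so Player~$0$ has to move to $c$, which leads to the state $300$.
\end{example}

The counter has $|Q_m|=(m+1)!$ states. It remembers the last letter, and it
rejects all plays that are winning for Player~$1$.

\begin{lemma}
\label{lem_counter}
Let $X\subseteq V$.
\begin{enumerate}
\item\label{lem_counter_last} No transition of $\cnt_X$ leads to the initial
state, and all transitions leading to the same state carry the same letter.
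\item\label{lem_counter_sound} If $\cnt_X$ accepts $\rho\in X^\omega$, then
$\infi(\rho)\in\F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m=|X|$. Both claims are void for $m=0$.

Consider a transition with target $c\,q$. If $q\neq0^{m-1}$, then the first case
of Definition~\ref{def_counter} applies, and $c$ and $q$ determine the letter by
the induction hypothesis. If $q=0^{m-1}$, then the induction hypothesis excludes
the first case. Hence, $c\ge1$ and the letter is $x_{c-1}$.

Now let $\rho$ be accepted. If from some point on only the first case applies,
then a suffix of $\rho$ is accepted by some $\cnt_{X\setminus\{x\}}$, and we are
done. Otherwise, the third case applies infinitely often. Then, $X\in\F_0$ and
$\infi(\rho)=X$.
\end{proof}

\section{Solving Muller Games by Counting}
\label{sec_direct}

In this section, we prove that Player~$0$ can keep the counter from rejecting
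whenever she wins the Muller game.

\begin{theorem}
\label{thm_counter}
Let $\game=(\arena,\F_0,\F_1)$ be a Muller game with vertex set $V$, and let
$n=|V|$.
\begin{enumerate}
\item The counter $\cnt_V$, which does not depend on $\arena$, separates
$\game$.
\item The game $\arena\times\cnt_V$ is a safety translation of $\game$ with at
most $(n+1)!$ vertices.
\end{enumerate}
\end{theorem}

The counter for $X$ runs only until the play leaves $X$. For the induction, we
therefore treat leaving $X$ as a win for Player~$0$. Let $\HH$ be an arena
obtained from $\arena$ by deleting vertices and edges. We call $\HH$
\emph{$X$-winning} if, from every vertex of $\HH$, Player~$0$ has a strategy in
$\HH$ each of whose plays visits a vertex outside $X$ or is winning for her. An
$X$-winning arena is also $Y$-winning for every $Y\subseteq X$.

The first lemma is the argument behind McNaughton's algorithm~\cite{M93},
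adapted to this setting.

\begin{lemma}
\label{lem_trap}
Let $X\in\F_1$ be a set of at least two vertices of $\HH$, and let $\HH$ be
$X$-winning. There is a non-empty $U\subsetneq X$ such that, from every vertex
of $U$, Player~$0$ has a strategy in $\HH$ with the following property: each
play either stays in $U$ and is winning for her, or its first vertex outside $U$
is also outside $X$.
\end{lemma}

\begin{proof}
For $v\in X$, consider the following $\omega$-regular objective for Player~$0$:
the play leaves $X$ without having visited $v$, or it stays in $X\setminus\{v\}$
and its infinity set is in $\F_0$. Let $U_v\subseteq X\setminus\{v\}$ be the set
of vertices of $X$ from which she can enforce it in $\HH$.

Suppose that every $U_v$ is empty. By determinacy, for each $v\in X$ and from
each vertex of $X$, Player~$1$ has a strategy whose plays either reach $v$
inside $X$, or stay in $X$ and are winning for him. He uses these strategies for
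the vertices of $X$ in cyclic order, passing to the next one whenever the
current target is reached. Since $|X|\ge2$, every round contains a move. The
play stays in $X$, and either one of the strategies is used forever or the
infinity set is $X$. In both cases he wins, so $\HH$ is not $X$-winning.

Thus, some $U=U_v$ is non-empty. The Muller condition does not depend on finite
prefixes. Hence, a play that starts in $U$ and follows a strategy enforcing the
objective remains in $U$ until it leaves $X$.
\end{proof}

\begin{lemma}
\label{lem_cut}
Let $X\in\F_1$ and let $\HH$ be $X$-winning. By deleting edges of Player~$0$,
one can turn $\HH$ into an $X$-winning arena in which $X$ is not a loop.
\end{lemma}

\begin{proof}
Assume that $X$ is a loop of $\HH$. If $X=\{x\}$, then $x$ belongs to Player~$0$
and has a second successor, since $\HH$ is $X$-winning. We delete the self-loop.

Otherwise, take $U$ from Lemma~\ref{lem_trap} and delete all edges from $U$ to
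$X\setminus U$. By that lemma, these edges belong to Player~$0$, and every
vertex retains a successor. Clearly, $X$ is no longer a loop. Player~$0$ follows
her old strategy until the play enters $U$, and then switches to the strategy
from Lemma~\ref{lem_trap}. Once the play has left $X$, she moves arbitrarily.
She never needs a deleted edge, so the new arena is $X$-winning.
\end{proof}

\begin{lemma}
\label{lem_complete}
Let $\HH$ be $X$-winning. From every vertex of $\HH$, Player~$0$ has a strategy
in $\HH$ such that $\cnt_X$ accepts every consistent play prefix that lies in
$X^*$.
\end{lemma}

\begin{proof}
We use induction on $m=|X|$, the case $m=0$ being trivial. If $X\in\F_1$, we may
assume by Lemma~\ref{lem_cut} that $X$ is not a loop of $\HH$, because deleting
her own edges does not restrict Player~$1$.

As long as the play stays in $X$, divide it into phases. A phase begins with the
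counter in a state $c\,0^{m-1}$ and ends with the next occurrence of $x_c$.
Since $\HH$ is $(X\setminus\{x_c\})$-winning, the induction hypothesis provides
a strategy for $X\setminus\{x_c\}$ from the first vertex of the phase.
Player~$0$ follows it until $x_c$ is reached. At $x_c$, and after the play has
left $X$, she moves arbitrarily in $\HH$.

By the induction hypothesis, the transition is defined whenever the first case
of Definition~\ref{def_counter} applies. Suppose that the fourth case applies.
Then, $X\in\F_1$, and the play has visited $x_0,x_1,\ldots,x_{m-1},x_0$ at
increasing positions without leaving $X$. Hence, $X$ is a loop of $\HH$,
contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_counter}]
Accepted plays are winning by Lemma~\ref{lem_counter}.\ref{lem_counter_sound}.
The arena $\arena[W_0(\game)]$ is $V$-winning, and Player~$1$ cannot leave it.
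By Lemma~\ref{lem_complete}, Player~$0$ can therefore enforce acceptance from
$W_0(\game)$. Thus, $\cnt_V$ separates $\game$, and Lemma~\ref{lem_product}
applies. By Lemma~\ref{lem_counter}.\ref{lem_counter_last}, the product has at
most $(n+1)!-1$ vertices besides $\bot$.
\end{proof}

\section{Optimal Safety Translations for Muller Games}
\label{sec_optimal}

We now determine the least possible size of a safety translation. Let
$P(\ell,k)$ be the largest multinomial coefficient $\ell!/(j_1!\cdots j_k!)$
with $j_1,\ldots,j_k\ge0$ and $j_1+\cdots+j_k=\ell$. For $n,b\ge1$, let
\[
\beta(n,b)=\max_{1\le k\le\min\{b,n\}}P(n-k,k)
\qquad\text{and}\qquad \beta(n)=\beta(n,n).
\]

\begin{theorem}
\label{thm_optimal}
There is a constant $C$ such that the following holds for all $n\ge2$.
\begin{enumerate}
\item\label{thm_upper} For every Muller game $\game$ with $n$ vertices, one can
effectively construct a winning strategy for Player~$0$ from $W_0(\game)$ with
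at most $Cn^2\beta(n)$ memory states, and a safety translation with at most
$Cn^3\beta(n)+1$ vertices.
\item\label{thm_lower} There is a Muller game with $n$ vertices that Player~$0$
wins from every vertex, but only with at least $\beta(n)$ memory states. Each of
its safety translations has at least $\beta(n)$ vertices.
\end{enumerate}
Furthermore, $\beta(n)=n!/((1+o(1))\ln n)^n$.
\end{theorem}

The formula for $\beta(n)$ has the following meaning. In the recursion that
builds a winning strategy, the players take turns in discarding vertices, and
Player~$0$ has to remember only her opponent's choices. In the worst case, she
discards $k$ vertices one at a time, while he discards the other $n-k$ vertices
in $k$ blocks. The main point of the upper bound is that he gains little by
discarding a vertex that she can move to.

We first derive a recurrence for the memory, then solve it, and finally prove
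the lower bound.

\subsection*{A recurrence for the memory}

We may assume that no vertex $p\in V_0$ has a self-loop. Indeed, if
$\{p\}\in\F_0$ or the self-loop is the only edge of $p$, we delete all other
edges of $p$ and give $p$ to Player~$1$. Otherwise, we delete the self-loop: a
winning strategy takes it only finitely often in a row, and skipping these moves
does not change the infinity set. These modifications preserve the winning
regions, and a winning strategy for the new game yields one with the same memory
for the old game.

A \emph{controller} for a won subarena $X$ consists of a memory $M$, an update
function, and a next-move function for $\game[X]$ that win from every vertex of
$X$ \emph{and every initial memory state}. Let $\mem(X)$ be the least size of a
controller, with $\mem(\emptyset)=1$. A controller can be enlarged by
duplicating states.

We call $x\in X$ \emph{bound} in $X$ if it has a predecessor in $X\cap V_0$. A
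vertex that is bound in a subarena of $X$ is also bound in $X$. If $X$ has at
most one bound vertex, then Player~$0$ has no choices, and $\mem(X)=1$.

The next two lemmata follow the usual recursion~\cite{M93,Z98,DJW97}, in which
memory is shared at the sets of Player~$1$ and added up at the sets of
Player~$0$. The new ingredient is the treatment of bound vertices.

\begin{lemma}
\label{lem_max}
Let $X$ be a won subarena that is a loop in $\F_1$. There are won subarenas
$U,U'\subseteq X$, each of which omits some bound vertex of $X$, such that
$\mem(X)\le\max\{\mem(U),\mem(U')\}$.
\end{lemma}

\begin{proof}
A won singleton is in $\F_0$, so $|X|\ge2$. Lemma~\ref{lem_trap}, applied to
$\arena[X]$, yields a non-empty won subarena $U\subsetneq X$ that is a trap for
Player~$1$ in $X$. The subarena $U'=X\setminus\attr^X(U)$ is won as well.

Take controllers for $U$ and $U'$ with the same set of states. On vertices of
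$U$ and of $U'$, update the memory and move according to the respective
controller. On the remaining vertices, keep the memory and play the attractor
strategy. A consistent play either stays in $U'$, or it reaches $U$ and stays
there. Hence, it has a suffix that is consistent with one of the two
controllers, started in some state, and so it is winning.

Since $X$ is a loop, some edge $(p,x)$ leads from $U$ to $X\setminus U$. We have
$p\in V_0$, so $x$ is bound in $X$ and is not in $U$. Also, $p$ has a successor
in $U$, which is bound in $X$ and is not in $U'$.
\end{proof}

\begin{lemma}
\label{lem_sum}
Let $X$ be a won subarena that is not a loop in $\F_1$, and let
$B\neq\emptyset$ be its set of bound vertices. Let $\YY$ consist of the
inclusion-maximal sets among the loops $Y\in\F_1$ with $B\subseteq Y\subseteq X$.
Then, every $Y\in\YY$ is won, and
\[
\mem(X)\le\sum_{x\in B}\mem\bigl(X\setminus\attr^X(\{x\})\bigr)
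+\sum_{Y\in\YY}\mem(Y).
\]
\end{lemma}

\begin{proof}
Every edge of Player~$0$ in $\arena[X]$ ends in $B$. Hence, each $Y\in\YY$ is a
trap for her in $X$. So $Y$ is won, and $\attr^X(X\setminus Y)=X\setminus Y$.

Let $T_1,\ldots,T_r$ list the sets $\{x\}$ for $x\in B$ and the sets
$X\setminus Y$ for $Y\in\YY$. The subarenas $X_i=X\setminus\attr^X(T_i)$ are
won. Take controllers for them with pairwise disjoint state sets $M_i$, and use
the union of these sets as memory. A state in $M_i$ is updated as follows. On
reading a vertex of $T_i$, we \emph{switch} to a fixed state of $M_{i+1}$, where
$M_{r+1}=M_1$. On $X_i$ we use the $i$-th controller, and on all other vertices
we keep the state. With a state in $M_i$, Player~$0$ moves according to the
$i$-th controller on $X_i$, according to the attractor strategy on
$\attr^X(T_i)\setminus T_i$, and arbitrarily within $X$ on $T_i$.

Consider a consistent play $\rho$. If there are only finitely many switches,
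then the memory eventually stays in some $M_i$. From some point on, the play
avoids $\attr^X(T_i)$, as entering it would cause another switch. Hence, a
suffix of $\rho$ is consistent with the $i$-th controller. If there are
infinitely many switches, then $\infi(\rho)$ meets every $T_i$. So this loop
contains $B$ and is not contained in any $Y\in\YY$, which means that it is not
in $\F_1$. In both cases, Player~$0$ wins.
\end{proof}

Let $s(n,b)$ be the supremum of $\mem(X)$ over all won subarenas with at most
$n$ vertices and at most $b$ bound vertices, in all games without self-loops of
Player~$0$.

\begin{lemma}
\label{lem_rec}
Let $X$ be won, with exactly $n$ vertices and exactly $b\ge2$ bound vertices.
Then, $\mem(X)\le s(n-1,b-1)$ or
\begin{equation}
\label{eq_rec}
\mem(X)\le b\cdot s(n-2,b-1)+\max_{1\le j\le n-b}\binom{n-b}{j}s(n-j-1,b-1),
\end{equation}
where an empty maximum is $0$. In particular, $s(n,b)$ is always finite.
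\end{lemma}

\begin{proof}
If $X$ is a loop in $\F_1$, apply Lemma~\ref{lem_max}. Otherwise, apply
Lemma~\ref{lem_sum}. The attractor of $x\in B$ contains $x$ and a predecessor in
$V_0$, which differs from $x$. This gives the first summand. If $Y\in\YY$ and
$|X\setminus Y|=j$, then $\mem(Y)\le s(n-j-1,b-1)$ by Lemma~\ref{lem_max}. The
sets $X\setminus Y$ form an antichain of non-empty subsets of $X\setminus B$.
Hence, the LYM inequality~\cite{L66} gives
$\sum_{Y\in\YY}\binom{n-b}{|X\setminus Y|}^{-1}\le1$, and the second summand
follows.
\end{proof}

\subsection*{Solving the recurrence}

We need three elementary estimates:
\begin{align}
&\binom{\ell}{j}P(\ell-j,k-1)\le P(\ell,k) &&\text{for $k\ge2$ and $j\le\ell$,}
\label{eq_block}\\
&P(\ell+1,k)\ge\frac{k(\ell+1)}{\ell+k}\,P(\ell,k)\ge P(\ell,k),
\label{eq_grow}\\
&\frac{k^n}{(en)^k}\le P(n-k,k)\le k^{n-k} &&\text{for $1\le k\le n$.}
\label{eq_crude}
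\end{align}
The left-hand side of~\eqref{eq_block} is a multinomial coefficient with $k$
parts. For~\eqref{eq_grow}, increase a smallest part, which is at most $\ell/k$,
by one. For~\eqref{eq_crude}, note that the coefficients in question sum up to
$k^{n-k}$, and that there are $\binom{n-1}{k-1}\le(en/k)^k$ of them.
By~\eqref{eq_grow}, $\beta(n,b)$ is non-decreasing in both arguments.

\begin{lemma}
\label{lem_optimum}
If $k$ attains the maximum in $\beta(n,b)$, then
$k=(1+o(1))\min\{b,n/\ln n\}$ as $n\to\infty$, uniformly in $b$. Moreover,
$\beta(n)=n!/((1+o(1))\ln n)^n$.
\end{lemma}

\begin{proof}
Let $n$ be large. Put $\lambda=\min\{b,\lfloor n/\ln n\rfloor\}$, $t=k/\lambda$,
and $\theta=(\lambda\ln n)/n\le1$. By~\eqref{eq_crude}, we have
$k^{n-k}\ge\lambda^n/(en)^\lambda$. Taking logarithms yields
\begin{equation}
\label{eq_log}
\ln t\ge\frac{k\ln k}{n}-\theta-\frac1{\ln n}.
\end{equation}
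If $\theta\le1/\ln n$, then $\lambda=b$ and hence $t\le1$, while
$\ln t\ge-2/\ln n$. So $t=1-o(1)$.

Otherwise, \eqref{eq_log} gives $t\ge e^{-2}$. Thus, $k\ge n/(e\ln n)^2$ and
$\ln k=(1-o(1))\ln n$, so that~\eqref{eq_log} becomes
$\ln t\ge\theta\,((1-o(1))t-1)-o(1)$. If $t\le1$, the factor after $\theta$ is
not positive. If $t>1$, then $\lambda=\lfloor n/\ln n\rfloor$ and
$\theta=1-o(1)$. In both cases, $\ln t\ge(1-o(1))t-1-o(1)$. This forces $t$ to
be bounded, and then $t=1+o(1)$, because $\ln t<t-1$ for all $t\neq1$.

For $b=n$, we obtain $k=(1+o(1))n/\ln n$. Then, the $n$-th roots of both bounds
in~\eqref{eq_crude} are $(1+o(1))n/(e\ln n)$, and Stirling's formula gives the
second claim.
\end{proof}

\begin{lemma}
\label{lem_solve}
There is a constant $C$ such that $s(n,b)\le Cb^2\beta(n,b)$ for all $n,b\ge1$.
\end{lemma}

\begin{proof}
Let $n_0$ be large enough for the estimates below, and let $C=s(n_0,n_0)$. We
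use induction on $n$. By monotonicity, it suffices to bound $\mem(X)$ for a won
$X$ with exactly $n>n_0$ vertices and exactly $b\ge2$ bound vertices. The first
alternative of Lemma~\ref{lem_rec} is immediate. For the second one, let
\[
A=b\cdot\beta(n-2,b-1)\qquad\text{and}\qquad
D=\max_{1\le j\le n-b}\binom{n-b}{j}\beta(n-j-1,b-1).
\]
By~\eqref{eq_rec} and the induction hypothesis, $\mem(X)\le C(b-1)^2(A+D)$. So
we have to show
\begin{equation}
\label{eq_goal}
A+D\le\frac{b^2}{(b-1)^2}\,\beta(n,b).
\end{equation}

Let $h$ attain the maximum in $\beta(n-2,b-1)$. By Lemma~\ref{lem_optimum}, we
have $h=(1+o(1))\min\{b-1,n/\ln n\}$, and in particular $h=o(n)$.
Applying~\eqref{eq_grow} twice gives
$\beta(n,b)\ge P(n-h,h)\ge(1-o(1))h^2\beta(n-2,b-1)$. Therefore,
\begin{equation}
\label{eq_A}
A\le\frac{(1+o(1))\,b}{\min\{b-1,n/\ln n\}^2}\,\beta(n,b).
\end{equation}

If $b=n$, then $D=0$, and~\eqref{eq_A} implies~\eqref{eq_goal}. Otherwise, let
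$j$ attain the maximum in $D$, and let $k-1$ attain the maximum in
$\beta(n-j-1,b-1)$. Then, $2\le k\le b$. Since $j\ge1$,
inequality~\eqref{eq_block} yields
\begin{equation}
\label{eq_D}
D\le\frac{n-b}{n-k}\binom{n-k}{j}P(n-k-j,k-1)
\le\Bigl(1-\frac{b-k}{n}\Bigr)\beta(n,b).
\end{equation}
Also, $k\le(1+o(1))n/\ln n$. This is trivial if $n-j-1\le\sqrt n$, and follows
from Lemma~\ref{lem_optimum} otherwise.

If $b\le1.1\,n/\ln n$, then~\eqref{eq_A} gives
$A\le1.5\,b\,(b-1)^{-2}\beta(n,b)$, and~\eqref{eq_D} gives $D\le\beta(n,b)$.
Since $(b-1)^2+1.5\,b\le b^2$ for $b\ge2$, we obtain~\eqref{eq_goal}.

If $b>1.1\,n/\ln n$, then $k\le0.95\,b$, and so $D\le(1-b/(20n))\beta(n,b)$. On
the other hand, $A\le2b(\ln n/n)^2\beta(n,b)\le(b/(20n))\beta(n,b)$. Again,
\eqref{eq_goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_optimal}.\ref{thm_upper}]
By Lemma~\ref{lem_solve}, $W_0(\game)$ has a controller with memory $M$ of size
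at most $Cn^2\beta(n)$. As Player~$1$ cannot leave $W_0(\game)$, it yields a
winning strategy in $\game$. The constructions in Lemmata~\ref{lem_max}
and~\ref{lem_sum} are effective once it is known which subarenas are won, and
the estimates above apply to the controllers they produce. All subarenas can be
solved in total time $2^{O(n)}$~\cite{LKX24}, which is small compared to
$\beta(n)$.

Now consider the safety automaton that stores the last vertex and the current
memory state, and that accepts exactly the plays from $W_0(\game)$ which are
consistent with the strategy. It separates $\game$, and its product with
$\arena$ has at most $n|M|+1$ vertices. Lemma~\ref{lem_product} completes the
proof.
\end{proof}

\subsection*{The lower bound}

We use a standard argument about nested strongly connected components
(cf.~\cite{DJW97,L99,C22}), which will be needed again in
Section~\ref{sec_independent}.

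\begin{lemma}
\label{lem_nested}
Consider a deterministic finite automaton with a total transition function, and
let $\Sigma_1\subseteq\cdots\subseteq\Sigma_k$ be non-empty sets of letters.
There are a state $q$ and words $u_1,\ldots,u_k$ such that $\occ(u_i)=\Sigma_i$
and $u_i$ leads from $q$ to $q$, for every $i$.
\end{lemma}

\begin{proof}
Let $K_{k+1}$ be the set of all states. For $i=k,\ldots,1$, let $K_i$ be a
terminal strongly connected component of the graph of $\Sigma_i$-transitions on
$K_{i+1}$. Then, $K_i$ is closed under $\Sigma_i$. Pick $q\in K_1$. To obtain
$u_i$, read all letters of $\Sigma_i$ from $q$ and return to $q$ inside $K_i$.
\end{proof}

The following game generalizes the one of Dziembowski, Jurdzi\'nski, and
Walukiewicz~\cite{DJW97}, which corresponds to $j_1=\cdots=j_k=1$.

\begin{proof}[Proof of Theorem~\ref{thm_optimal}.\ref{thm_lower}]
Choose $k$ and $j_1,\ldots,j_k$ attaining $\beta(n)$, with $k$ minimal. All
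$j_i$ are positive, since otherwise
$P(n-k,k)\le P(n-k,k-1)\le P(n-k+1,k-1)$. Let $\ell_i=j_1+\cdots+j_i$ and
$\ell_0=0$. For $1\le h\le n-k$, let $g(h)$ be the index $i$ with
$\ell_{i-1}<h\le\ell_i$.

Player~$0$ owns a set $L$ of $n-k$ \emph{letters}, and Player~$1$ owns the
\emph{numbers} $1,\ldots,k$. There are edges in both directions between all
letters and all numbers. A loop $Z$ is in $\F_0$ if and only if its largest
number is $g(|Z\cap L|)$.

Player~$0$ wins from every vertex. At a letter $a$, she moves to $g(h)$, where
$h$ is the number of distinct letters seen since the previous visit of $a$,
including $a$ itself (and $h=1$ at the first visit). Suppose that $d$ letters
occur infinitely often. Then, eventually $h\le d$. Moreover, $h=d$ holds
infinitely often, namely whenever the least recently seen of these letters is
visited. Since $g$ is monotone, she wins.

Now fix a winning strategy from the number $1$ with memory $M$. Consider the
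pairs $(i,m)$ of a number and the current memory state that occur in consistent
plays. They form an automaton over $L$ with a total transition function: reading
$a$ means that Player~$1$ moves to $a$ and Player~$0$ answers. Every cycle of
this automaton can be repeated forever in a consistent play. Hence, the largest
number on a cycle with letter set $S$ is $g(|S|)$.

There are exactly $\beta(n)$ chains $S_1\subset\cdots\subset S_k=L$ with
$|S_i|=\ell_i$. To each of them, Lemma~\ref{lem_nested} assigns a state $q$ and
cycles $u_1,\ldots,u_k$ through $q$. The largest number on $u_i$ is $i$. In
particular, $q$ has the form $(1,m)$. Suppose that two chains with
$S_i\neq S_i'$ are assigned the same state. The concatenation of their $i$-th
cycles has more than $\ell_i$ distinct letters, but its largest number is $i$,
which is impossible. Hence, $|M|\ge\beta(n)$. The bound on safety translations
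follows from the second item of Definition~\ref{def_translation}.
\end{proof}

\begin{remark}
The upper bound does not follow from the one in~\cite{DJW97}. That bound is
computed on the Zielonka tree, whose root is $V$ and in which the children of a
set are its maximal subsets belonging to the other player. Leaves count $1$, and
one takes sums at sets in $\F_0$ and maxima at sets in $\F_1$. With the notation
of the last proof, let $\F_1$ contain the sets of size $\ell_{i-1}+i$ for
$1\le i\le k$. Then, the bound is $\prod_i\binom{\ell_i+i}{j_i}$, whereas
$\beta(n)=\prod_i\binom{\ell_i}{j_i}$. The optimal $j_i$ differ by at most one
and tend to infinity. So the $i$-th factors differ by a ratio of at least
$(1+i/\ell_i)^{j_i}\ge e^{1-o(1)}$, and the products differ by a ratio of at
least $e^{(1-o(1))n/\ln n}$.
\end{remark}

\section{Arena-Independent Safety Automata}
\label{sec_independent}

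The automaton that tracks the scores in~\cite{NRZ12} and the counter of
Section~\ref{sec_counter} are defined from the winning condition alone. We show
that no automaton of this kind comes close to $\beta(n)$. Consequently,
Theorem~\ref{thm_counter} is optimal among such constructions up to a factor
$2^{O(n)}$.

\begin{theorem}
\label{thm_independent}
Let $|V|=n\ge2$, and let $\F_1$ consist of the subsets of $V$ whose size is
divisible by $3$. A safety automaton that separates $(\arena,\F_0,\F_1)$ for
every arena $\arena$ with vertex set $V$ has at least $n!/(2\cdot6^{n/3})$
states.
\end{theorem}

\begin{proof}
For a reachable state $q$, let $\UU_q$ be the family of the sets $\occ(u)$ for
the non-empty words $u$ leading from $q$ to $q$. This family is closed under
union. Every infinite word is a play in the complete arena with self-loops.
Hence, $\UU_q$ contains no set whose size is divisible by $3$.

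Let $r=\lfloor(n-2)/3\rfloor$, and let $I$ be the set of indices in
$\{1,\ldots,3r+2\}$ that are not divisible by $3$. There are at least $n!/2$
sequences $v_1\cdots v_{3r+2}$ of distinct vertices. We say that $q$
\emph{serves} such a sequence if $\{v_1,\ldots,v_i\}\in\UU_q$ for all $i\in I$.

Every sequence is served by some state. To see this, give all vertices to
Player~$1$. Take the edges $(v_i,v_{i+1})$, the edges $(v_i,v_1)$ for $i\in I$,
and an edge to $v_1$ from every vertex outside the sequence. The loops of this
arena are the sets $\{v_1,\ldots,v_i\}$ with $i\in I$. Thus, Player~$0$ wins
from every vertex, and since she has no moves, all plays are accepted. In
particular, the automaton accepts every concatenation of the words
$w_i=v_1\cdots v_i$ with $i\in I$. Regard these words as letters that act on the
states reachable by such concatenations. Lemma~\ref{lem_nested}, applied to the
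sets $\{w_j\mid j\in I,\ j\le i\}$ for $i\in I$, yields a state that serves the
sequence.

It remains to count the sequences served by one state $q$. There are at most two
choices for $v_1$, since three singletons in $\UU_q$ would have a union of size
$3$. Now let $S$ be the set of vertices chosen so far.
\begin{itemize}
\item If $|S|\equiv1\pmod3$, there is at most one choice for the next vertex,
since two choices would yield a set of size $|S|+2$ in $\UU_q$.
\item If $|S|\equiv2\pmod3$, consider the two-element sets
$T\subseteq V\setminus S$ with $S\cup T\in\UU_q$. No union of such sets has
exactly four elements. In particular, any two of them intersect, so their union
grows by at most one element when they are added one by one. Hence, together
they cover at most three vertices, and there are at most six choices for the
next two vertices.
\end{itemize}
Thus, $q$ serves at most $2\cdot6^r$ sequences, and the number of states is at
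least $n!/(4\cdot6^r)\ge n!/(2\cdot6^{n/3})$.
\end{proof}

\section{Conclusion}
\label{sec_conc}

We have shown that the bound $(n!)^3$ for translating Muller games into safety
games can be replaced by $O(n^3\beta(n))$, where
$\beta(n)=n!/((1+o(1))\ln n)^n$, and by nothing smaller than $\beta(n)$. The
same number describes the worst-case memory requirement of Muller games with $n$
vertices up to a quadratic factor. A simple counter, which requires no analysis
of the game, already achieves $(n+1)!$.

Two gaps remain. The first is the polynomial factor in
Theorem~\ref{thm_optimal}. For the memory, it is caused entirely by the first
summand of~\eqref{eq_rec}, and we do not know how much of it is necessary. The
second concerns arena-independent automata, whose worst-case size lies between
$n!/(2\cdot6^{n/3})$ and $(n+1)!$. Our lower bound uses only arenas in which
Player~$0$ never moves. It is open whether arenas with moves for both players
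raise it to $n!/2^{o(n)}$.

\end{document}
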